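# THRESHOLD STRUCTURE AND EXPLICIT SOLUTION OF A DIVIDEND PROBLEM WITH A LADDER OF REVERSIBLE TECHNOLOGIES

Claude

*Autonomous unpublished manuscript*

A cash-constrained firm pays dividends and moves, at a cost, along a finite ladder of technologies with drifts $\mu_0<\dots<\mu_N$ and arbitrary volatilities $\sigma_0,\dots,\sigma_N$. Ly Vath, Pham and Villeneuve solved this mixed singular/switching problem quasi-explicitly for two technologies with the same volatility. We prove that the switching regions are given by thresholds, for all switching costs, if and only if $(\mu_N-\mu_i)/\sigma_i^2$ is nonincreasing in $i$. For two technologies with arbitrary volatilities, we express the solution through the root of one monotone scalar equation. For any number of technologies with a common volatility, and under a weaker condition, we obtain it from a finite recursion with one shooting parameter. On the financial side, we determine when a firm with two technologies may sell the better one before its cash runs out.

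**1. Introduction.** When the cash reserve of a firm is a Brownian motion with drift, the optimal dividend policy is a barrier policy; see Shreve, Lehoczky and Gaver [15] and Jeanblanc and Shiryaev [7]. Radner and Shepp [14] let the firm choose among several drift–volatility pairs free of charge. Décamps and Villeneuve [5] introduced an irreversible investment paid out of the cash reserve, and Ly Vath, Pham and Villeneuve [11] made it reversible. The main result of [11] (Theorems 5.1–5.3) covers two technologies with a common volatility. When investment is worthwhile, it represents the value functions through a stopping problem coupled with a singular control problem, and they are then computed by an iteration over functions.

Later work has allowed more regimes. Chevalier, Ly Vath and Scotti [3] give qualitative results for a model with debt and resolve its two-regime case. Pierre, Villeneuve and Warin [13] study several capital levels and a credit line. They establish properties of the dividend region and find the shape of the switching regions numerically. For compound Poisson reserves, Azcue and Muler [1] prove that a band strategy is optimal. Kelbert and Moreno-Franco [8] prove regularity for a multidimensional mixed problem, and list the explicit determination of the optimal strategy in the Brownian dividend/investment models as open. We know of no earlier proof of a threshold structure in these models for an arbitrary number of technologies.

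This paper treats the model of [11] with any number of technologies, each with its own volatility. The debt features of [3, 13] are not included. There are three main results.

- Theorem 5.1 gives a necessary and sufficient condition for the switching regions to be of threshold type whatever the costs. The condition holds for any two technologies, and for any ladder along which volatility does not decrease.
- Theorem 5.2 solves the two-technology problem for all volatilities. It replaces the iteration of [11] by one scalar equation. It also exhibits a policy that does not arise in [11], in which the firm operates the modern technology but sells it at a positive cash threshold.
- Theorem 5.3 solves the problem for any number of technologies under a further condition, which holds when the volatility is common.

Our method takes the value of the firm as the independent variable and the cash as the unknown. This removes the shifts caused by the switching costs. The threshold property then follows from the monotonicity of a difference of inverse functions, which we prove by a two-point maximum principle. Exchanging variables in this way is the classical hodograph device (see [9]), and two-point maximum principles are familiar from concavity theory (see [10]). Equating a fixed cost with an area between marginal curves is standard in impulse control [6]; see also [16] for a two-mode switching problem. Unlike [11], we do not assume a dynamic programming principle.

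Section 2 sets up the model. Section 3 characterizes the value functions and states their regularity. The switching regions are studied in Section 4, and Section 5 contains the main theorems. Three longer proofs are given in the appendices.

**2. Model formulation: a ladder of technologies.** We work on a filtered probability space that satisfies the usual conditions and carries a Brownian motion $W$. Technology $i\in\{0,\dots,N\}$ has drift $\mu_i$ and volatility $\sigma_i$. Moving from $i-1$ to $i$ costs $g_i$, and moving back yields $h_i$. We assume
$$0\le\mu_0<\mu_1<\dots<\mu_N,\qquad \sigma_i>0,\qquad 0\le h_i<g_i .$$

A strategy consists of an adapted, càdlàg, nondecreasing dividend process $Z$ with $Z_{0^-}=0$, and of stopping times $\tau_1\le\tau_2\le\cdots$ tending to infinity. At $\tau_n$ the firm moves one step up or down, in an $\mathcal F_{\tau_n}$-measurable way. Several steps may be taken at the same time. Let $I_t$ be the current technology and $K_t$ the net switching cost paid on $[0,t]$. The cash reserve follows
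$$dX_t=\mu_{I_t}dt+\sigma_{I_t}dW_t-dZ_t-dK_t,\qquad X_{0^-}=x\ge0,\quad I_{0^-}=i .$$
With $T=\inf\{t\ge0:X_t<0\}$ and a discount rate $\rho>0$, the value functions are
$$v_i(x)=\sup\ \mathbb E\int_{[0,T]}e^{-\rho t}\,\mathbf 1_{\{X_t\ge0\}}\,dZ_t . \tag{2.1}$$
We write $\bar w=\mu_N/\rho$ and $\bar h_i=h_1+\dots+h_i$. The following two conditions are assumed only where stated:
$$\text{(H)}\quad i\mapsto\frac{\mu_N-\mu_i}{\sigma_i^2}\ \text{ is nonincreasing},\qquad\qquad \text{(H}'\text{)}\quad i\mapsto\frac{\mu_i}{\sigma_i^2}\ \text{ is nondecreasing}.$$
Both hold for a common volatility. Both also hold for independent identical production units, where $\mu_i=(i+1)\mu$ and $\sigma_i^2=(i+1)\sigma^2$.

REMARK 2.1. The model of [11] is the case $N=1$, $\sigma_0=\sigma_1$, $h_1=(1-\lambda)g_1$. Dividends are counted there on $[0,T)$, which gives the same values. Indeed, the optimal strategy constructed below can pay at time $T$ only through a final lump that empties the reserve. Withholding an arbitrarily small part of that lump makes bankruptcy occur strictly later.

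**3. Supersolutions and general properties of the value functions.** Let $\mathcal L_i\varphi=\mu_i\varphi'+\frac12\sigma_i^2\varphi''$, and let $m_i^-<0<m_i^+$ be the roots of $\frac12\sigma_i^2m^2+\mu_im=\rho$. A continuous function $\varphi$ is *$i$-harmonic* if $\rho\varphi=\mathcal L_i\varphi$. It is *$i$-superharmonic* if $\rho\varphi\ge\mathcal L_i\varphi$ in the sense of distributions. By a change of variables, these properties mean that $e^{-m_i^-x}\varphi(x)$ is respectively an affine or a concave function of $e^{(m_i^+-m_i^-)x}$. This transformation is used in [4] for stopping and in [2] for switching.

Let $\mathcal U$ be the set of families $(\varphi_i)_{0\le i\le N}$ of nonnegative continuous functions on $[0,\infty)$ such that $\varphi_i$ is $i$-superharmonic on $(0,\infty)$, $\varphi_i(x)-x$ is nondecreasing, and
$$\varphi_{i-1}(x+h_i)\le\varphi_i(x)\le\varphi_{i-1}(x+g_i),\qquad x\ge0,\ i\ge1. \tag{3.1}$$
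It contains the family $\varphi_i(x)=x+\bar h_i+\bar w$. Put $u_i(x)=\inf_{\varphi\in\mathcal U}\varphi_i(x)$ and $\ell_i=u_i(0)$.

LEMMA 3.1. *We have $u\in\mathcal U$, $\ell_0=0$, and $\ell_i=u_{i-1}(h_i)\ge\ell_{i-1}$ for $i\ge1$.*

The disinvestment and investment regions are
$$\mathcal S_i^-=\{x\ge0:u_i(x)=u_{i-1}(x+h_i)\},\qquad \mathcal S_i^+=\{x\ge g_{i+1}:u_i(x)=u_{i+1}(x-g_{i+1})\},$$
with $\mathcal S_0^-=\{0\}$ and $\mathcal S_N^+=\varnothing$. The set $\mathcal O_i=(0,\infty)\setminus(\mathcal S_i^-\cup\mathcal S_i^+)$ is open.

Extend $u_i$ recursively to $[-\bar h_i,0)$ by $u_i(x)=u_{i-1}(x+h_i)$. By Lemma 3.1, the extension is an increasing bijection onto $[0,\infty)$, and $u_i(x)-x$ remains nondecreasing. For a *level* $w\ge0$, define
$$Y_i(w)=u_i^{-1}(w),\qquad \Delta_i(w)=Y_{i-1}(w)-Y_i(w).$$
Thus $\Delta_i(w)$ is the cash equivalent of the $i$th upgrade for a firm worth $w$. We have $\Delta_i=h_i$ on $[0,\ell_i]$, and (3.1) becomes
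$$h_i\le\Delta_i\le g_i . \tag{3.2}$$
For $x\ge0$ and $w=u_i(x)$,
$$x\in\mathcal S_i^-\iff\Delta_i(w)=h_i\quad(i\ge1),\qquad x\in\mathcal S_i^+\iff\Delta_{i+1}(w)=g_{i+1}\quad(i<N). \tag{3.3}$$

PROPOSITION 3.1. *Each $u_i$ is $C^1$ on $(0,\infty)$. With $\mathcal D_i=\{x>0:u_i'(x)=1\}$ and $\mathcal C_i=\mathcal O_i\setminus\mathcal D_i$, the following statements hold.*

(i) *$u_i$ is $i$-harmonic on $\mathcal C_i$.*

(ii) *For each $x>0$ there are $k$ and $y\in\mathcal O_k$ such that $u_i\ge u_k(\cdot+y-x)$ near $x$, with equality at $x$. If $x\in\mathcal S_i^-$, one can take $k<i$.*

(iii) *$\rho u_i\ge\mu_i$ on $\mathcal D_i$, and $Y_i(w)-w$ is constant on $[\bar w,\infty)$.*

(iv) *If $(p,q)$ is a component of $\mathcal O_i$, then $\mathcal D_i\cap(p,q)$ is empty or an interval. If its left endpoint $b$ exceeds $p$, then $u_i(b)=\mu_i/\rho$.*

THEOREM 3.1. *We have $v_i=u_i$ on $[0,\infty)$. It is optimal to invest on $\mathcal S_i^+$, to disinvest on $\mathcal S_i^-\setminus\mathcal S_i^+$ when $i\ge1$, to pay dividends on $\mathcal O_i\cap\mathcal D_i$, and to do nothing on $\mathcal C_i$.*

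These three results, which also hold for $N=0$, are proved in Appendices A and B. From now on we write $v_i$ for $u_i$.

**4. Qualitative results on the investment and disinvestment regions.**

4.1. *Marginal curves and benchmarks.* The *marginal curve* of a $C^1$ function $\varphi$ with $\varphi'\ge1$ is $z=\varphi'\circ\varphi^{-1}$. Set
$$G_i(r)=\frac{2(r-\mu_i)}{\sigma_i^2}.$$
The substitution $w=\varphi(x)$ shows that $\varphi$ is $i$-harmonic exactly when
$$z'(w)=G_i\big(\rho w/z(w)\big). \tag{4.1}$$
Likewise, $\varphi$ is $i$-superharmonic exactly when $z'\le G_i(\rho w/z)$ in the sense of distributions. We call a continuous function $z\ge1$ satisfying this inequality an *$i$-subcurve*. An *$i$-curve* is an $i$-subcurve that solves (4.1) wherever $z>1$.

For $w>\ell_i$ we write
$$z_i(w)=v_i'(Y_i(w))=1/Y_i'(w),\qquad r_i(w)=\rho w/z_i(w).$$
Then $z_i$ is an $i$-subcurve, and it is an $i$-curve on every interval of levels that $Y_i$ maps into $\mathcal O_i$.

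LEMMA 4.1. *Let $y$ be an $i$-curve and $z$ an $i$-subcurve on $[a,b]$.*

(i) *If $y(a)>z(a)$, then $y>z$ on $[a,b]$. In particular, two $i$-curves that agree at $b$ agree on $[a,b]$.*

(ii) *If $y(a)\ge z(a)$ and $y$ solves (4.1) on all of $[a,b]$, then $y\ge z$ on $[a,b]$.*

PROOF. Let $f=y-z$. Where $y$ solves (4.1), we have $f'\ge-C|f|$ for a constant $C$. As long as $f>0$ we have $y>1$, so $e^{Cw}f$ is nondecreasing. This gives (i). In (ii), $e^{-Cw}f$ is nondecreasing wherever $f<0$, so $f$ cannot become negative. $\square$

The first benchmark is the solution for a single technology [7, 15]. Let
$$F_i(x)=\frac1{m_i^+-m_i^-}\Big(\frac{m_i^+}{m_i^-}e^{m_i^-x}-\frac{m_i^-}{m_i^+}e^{m_i^+x}\Big).$$
This function is $i$-harmonic, and $F_i(0)=\mu_i/\rho$. Its derivative is strictly convex, with minimum $F_i'(0)=1$. Define
$$\psi_i(x)=\begin{cases}F_i(x),&x\le0,\\ x+\mu_i/\rho,&x\ge0,\end{cases}\qquad \xi_i=\psi_i^{-1},\qquad \hat x_i=-\xi_i(0),\qquad \hat V_i=\psi_i(\cdot-\hat x_i).$$
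The marginal curve $\chi_i$ of $\psi_i$ is an $i$-curve. It decreases strictly on $[0,\mu_i/\rho]$ and equals $1$ afterward. Since $\chi_i(\bar w)=1$, Lemma 4.1(i) gives
$$z\ge\chi_i\quad\text{for every $i$-subcurve $z$ on an interval }(a,\bar w]. \tag{4.2}$$

The second benchmark is a family of functions $\Phi_{i,\theta}$ on $[0,\infty)$, defined for $i<N$ and $\theta\ge0$.

- For $0\le\theta\le1$, put $s_{i,\theta}=\bar w-\theta(\bar w-\mu_i/\rho)$. The function $\Phi_{i,\theta}$ equals $\hat V_i$ until it reaches the level $s_{i,\theta}$. From there it is continued as the $i$-harmonic function with the same value and slope.
- For $\theta>1$, put $s_{i,\theta}=0$ and $\Phi_{i,\theta}=\theta F_i(\cdot-\hat x_i)$.

As $\theta$ grows, the dividend band shrinks, and it has disappeared once $\theta>1$. The marginal curve $\zeta_{i,\theta}$ of $\Phi_{i,\theta}$ is an $i$-curve, jointly continuous in $(\theta,w)$. It exceeds $1$ on $(s_{i,\theta},\infty)$. For $\theta\ge1$ it solves (4.1) everywhere and is at least $\theta$. By Lemma 4.1(i), if $\theta<\theta'$, then
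$$\zeta_{i,\theta}=\zeta_{i,\theta'}\ \text{ on }(0,s_{i,\theta'}],\qquad \zeta_{i,\theta}<\zeta_{i,\theta'}\ \text{ on }(s_{i,\theta'},\infty). \tag{4.3}$$

LEMMA 4.2. *Suppose that $z_i$ is an $i$-curve on $(\alpha,\beta)$, where $\ell_i\le\alpha<\beta\le\bar w$. If $\beta=\bar w$, then $z_i=\chi_i$ on $(\alpha,\infty)$. If $i<N$, then $z_i=\zeta_{i,\theta}$ on $(\alpha,\beta]$ for some $\theta$ such that $\zeta_{i,\theta}$ solves (4.1) on $[\beta,\infty)$, and $\theta=0$ when $\beta=\bar w$.*

PROOF. The first claim follows from Lemma 4.1(i), since $z_i=1$ on $[\bar w,\infty)$. For the second, (4.2) gives $z_i(\beta)\ge\zeta_{i,0}(\beta)$. Hence there is a largest $\theta$ with $\zeta_{i,\theta}(\beta)=z_i(\beta)$, and it is $0$ when $\beta=\bar w$. The two $i$-curves then agree on $(\alpha,\beta]$. By maximality, either $\theta\ge1$ or $s_{i,\theta}\le\beta$. In both cases (4.1) holds on $[\beta,\infty)$. $\square$

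4.2. *Monotonicity of the cash equivalents.* We begin with a second-order condition at contact points.

LEMMA 4.3. *Suppose that $w>\max(\ell_j,\ell_k)$, that $Y_k(w)\in\mathcal C_k$, and that $Y_j-Y_k$ has a local maximum at $w$. Then $G_k(r_k(w))\le G_j(r_k(w))$.*

PROOF. The first-order condition gives $z_j(w)=z_k(w)$, so $r_j(w)=r_k(w)$. If the conclusion failed, we would have $(z_j-z_k)'\le G_j(r_j)-G_k(r_k)<0$ near $w$. Then $(Y_j-Y_k)'=1/z_j-1/z_k>0$ just to the right of $w$, which is impossible. $\square$

Condition (H) enters through the next lemma. For $j<k$, the affine function $G_j-G_k$ is positive at $\mu_k$. Condition (H) says that it is nonnegative at $\mu_N$, and (H′) that it is nonnegative at $0$.

LEMMA 4.4. *Assume* (H). *Let $j<k$ and $\ell_k<\alpha<\bar w$. If $G_k(r_k(\alpha))\le G_j(r_k(\alpha))$, then $z_k$ is a $j$-subcurve on $[\alpha,\bar w]$.*

PROOF. Put $r_*=\min(r_k(\alpha),\mu_k)$. Then $G_k\le G_j$ on $[r_*,\mu_N]$. On any interval where $r_k<\mu_k$, the function $z_k$ decreases, so $r_k$ increases. Hence $r_k\ge r_*$ on $[\alpha,\bar w]$. Also $r_k(w)\le\rho w\le\mu_N$ there. Therefore $z_k'\le G_k(r_k)\le G_j(r_k)$. $\square$

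The central step is that an upgrade is worth at least as much to a more valuable firm.

PROPOSITION 4.1. *Under* (H), *every $\Delta_i$ is nondecreasing.*

PROOF. Suppose not. Then
$$M=\sup\big\{(Y_j-Y_k)(\alpha)-(Y_j-Y_k)(\beta):\ j<k,\ 0\le\alpha\le\beta\big\}>0 .$$
The $\Delta_m$ are continuous, and constant on $[\bar w,\infty)$. So the supremum is attained, and we may fix a maximizer with the smallest possible $\beta$. It satisfies $\alpha<\beta\le\bar w$.

*Step 1. Choice of the technologies.* Put $\delta_m=\Delta_m(\alpha)-\Delta_m(\beta)$, so that $M=\sum_{m=j+1}^k\delta_m$. Among the maximizing pairs $(j,k)$, first take one with $k-j$ minimal. Then $\delta_{j+1}>0$ and $\delta_k>0$, so that
$$\Delta_k(\alpha)>h_k,\qquad \Delta_{j+1}(\beta)<g_{j+1}. \tag{4.4}$$
If $k<N$ and $\Delta_{k+1}(\alpha)=g_{k+1}$, then $\delta_{k+1}\ge0$, and we replace $k$ by $k+1$. If $j\ge1$ and $\Delta_j(\beta)=h_j$, then $\delta_j\ge0$, and we replace $j$ by $j-1$. Both operations preserve maximality and (4.4). When neither is possible any longer, (3.3) gives
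$$\alpha>\ell_k\ge\ell_j,\qquad Y_k(\alpha)\in\mathcal O_k,\qquad Y_j(\beta)\in\mathcal O_j .$$

*Step 2. The lower level.* The function $Y_j-Y_k$ has a local maximum at $\alpha$. If $z_k(\alpha)>1$, Lemma 4.3 gives $G_k(r_k(\alpha))\le G_j(r_k(\alpha))$. If $z_k(\alpha)=1$, then $r_k(\alpha)\in[\mu_k,\mu_N]$ by Proposition 3.1(iii), and (H) gives the same inequality. By Lemma 4.4, $z_k$ is a $j$-subcurve on $[\alpha,\beta]$.

*Step 3. The upper level.* The function $Y_j-Y_k$ has a local minimum at $\beta$, so $z_j(\beta)=z_k(\beta)$. Since $\mathcal O_j$ is open, $z_j$ is a $j$-curve on some interval $[\beta-\varepsilon,\beta]\subset[\alpha,\beta]$. By Lemma 4.1(i), $z_j\le z_k$ on this interval, so $Y_j-Y_k$ is nondecreasing there. Thus $(\alpha,\beta-\varepsilon,j,k)$ is also a maximizer. This contradicts the choice of $\beta$. $\square$

The next result extends Lemma 4.4 of [11].

PROPOSITION 4.2. *Under* (H) *and* (H′), *we have $\mathcal S_i^-\setminus\{0\}\subset\mathcal D_i$.*

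PROOF. The two conditions give
$$G_k>G_i\ \text{ on }(0,\mu_N)\qquad\text{for }k<i. \tag{4.5}$$
Suppose that $x\in\mathcal S_i^-$, $x>0$ and $v_i'(x)>1$. Then $w=v_i(x)<\bar w$. By Proposition 3.1(ii), there is $k<i$ such that $Y_k(w)\in\mathcal C_k$ and $Y_i-Y_k$ has a local maximum at $w$. Since $0<r_k(w)<\mu_N$, Lemma 4.3 contradicts (4.5). $\square$

Finally, (H) cannot be weakened. The proof is in Appendix C.

PROPOSITION 4.3. *Suppose that $(\mu_N-\mu_{i-1})/\sigma_{i-1}^2<(\mu_N-\mu_i)/\sigma_i^2$. Then there are costs $(g_m,h_m)$ and points $x<x'$ such that $x\in\mathcal S_{i-1}^+$ and $x'\notin\mathcal S_{i-1}^+$.*

**5. Main results and description of the optimal policy.**

5.1. *The general ladder.*

THEOREM 5.1. *Fix $\rho$, the drifts and the volatilities. The following are equivalent:*

(a) *Condition* (H) *holds.*

(b) *For all costs, every $\Delta_i$ is nondecreasing.*

(c) *For all costs, every $\mathcal S_i^+$ is empty or a half-line.*

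*Under* (H), *there are thresholds $d_i,e_i\in[0,\infty]$ such that*
$$\mathcal S_i^-=\{x\ge0:x\le d_i\},\qquad \mathcal S_i^+=\{x\ge0:x\ge e_i\}.$$
*If $d_i<e_i$, then on $(d_i,e_i)$ the function $v_i$ is a translate of $\psi_i$ or of some $\Phi_{i,\theta}$, and dividends are paid on at most one subinterval.*

PROOF. Proposition 4.1 gives (a)⇒(b). By (3.3), statement (b) gives the form of both regions, and hence (c). Proposition 4.3 gives (c)⇒(a). The last assertion follows from Lemma 4.2 and Proposition 3.1(iii), (iv), because $\mathcal O_i=(d_i,e_i)$. $\square$

5.2. *The case of two technologies.* Let $N=1$, so that (H) holds automatically. Write $g,h,\Delta,\Phi_\theta,\zeta_\theta,s_\theta$ for $g_1,h_1,\Delta_1,\Phi_{0,\theta},\zeta_{0,\theta},s_{0,\theta}$. Define
$$\Lambda_\theta=\{w\ge0:\zeta_\theta(w)<\chi_1(w)\},\qquad A(\theta)=\int_{\Phi_\theta(h)}^\infty\Big(\frac1{\zeta_\theta(w)}-\frac1{\chi_1(w)}\Big)^+dw .$$
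Note that $\Lambda_\theta\subset[0,\bar w)$ and that $A$ does not depend on $g$.

LEMMA 5.1. *The set $\Lambda_\theta$ is empty or an interval. The function $A$ is continuous and nonincreasing, vanishes for $\theta\ge\chi_1(0)$, and is strictly decreasing where it is positive.*

PROOF. Let $\alpha<\bar w$ be the right endpoint of a component of $\Lambda_\theta$. Put $f=\zeta_\theta-\chi_1$ and $r(w)=\rho w/\chi_1(w)$. Wherever $\zeta_\theta>1$ and $w<\bar w$,
$$f'=(G_0-G_1)(r)-\frac{2\rho w}{\sigma_0^2\zeta_\theta\chi_1}\,f . \tag{5.1}$$
Since $f(\alpha)=0$ and $f'(\alpha)\ge0$, we have $(G_0-G_1)(r(\alpha))\ge0$. The function $r$ increases strictly to $r(\bar w)=\mu_1$, and $(G_0-G_1)(\mu_1)>0$. So the first term in (5.1) is positive on $(\alpha,\bar w)$. It follows that $f>0$ to the right of $\alpha$ as long as $\zeta_\theta>1$, hence on all of $(\alpha,\bar w)$. Thus there is no further component.

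Continuity of $A$ is clear. By (4.3), its integrand is nonincreasing in $\theta$ and its lower limit is nondecreasing. For $\theta\ge\chi_1(0)$ we have $\zeta_\theta\ge\chi_1$, so $A(\theta)=0$.

Now let $\theta<\theta'$ with $A(\theta')>0$. Then $\sup\Lambda_{\theta'}>\Phi_{\theta'}(h)$. Also $\sup\Lambda_{\theta'}>s_{\theta'}$. This is obvious if $\theta'>1$, and otherwise it follows from $\zeta_{\theta'}(s_{\theta'})=1<\chi_1(s_{\theta'})$. The strict inequality in (4.3) now gives $A(\theta)>A(\theta')$. $\square$

THEOREM 5.2. *Let $N=1$, with arbitrary $\sigma_0,\sigma_1>0$.*

(i) *If $\hat V_0(h)\ge\mu_1/\rho$, then $v_0=\hat V_0$ and $v_1=\hat V_0(\cdot+h)$.*

(ii) *Otherwise, let $\theta=0$ if $A(0)\le g-h$. If $A(0)>g-h$, let $\theta$ be the unique root of*
$$A(\theta)=g-h . \tag{5.2}$$
*Then $\Lambda_\theta\cap(\Phi_\theta(h),\infty)$ is a nonempty interval $(w^-,w^+)$. Set*
$$d=\Phi_\theta^{-1}(w^-)-h,\qquad b=d-\xi_1(w^-),\qquad e=\Phi_\theta^{-1}(w^+).$$
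*We have*
$$v_1(x)=\begin{cases}\Phi_\theta(x+h),&0\le x\le d,\\ \psi_1(x-b),&x\ge d.\end{cases}$$
*If $\theta=0$, then $v_0=\hat V_0$. If $\theta>0$, then*
$$v_0(x)=\begin{cases}\Phi_\theta(x),&0\le x\le e,\\ \psi_1(x-g-b),&x\ge e.\end{cases}$$

PROOF. Let $\beta=\bar w\wedge\inf\{w:\Delta(w)=g\}$, which is positive. By Lemma 4.2 and $v_0(0)=0$, there is $\vartheta$ such that $v_0=\Phi_\vartheta$ up to the level $\beta$. If $\beta=\bar w$, then $\vartheta=0$ and $v_0=\hat V_0$.

*Step 1.* If $\ell_1\ge\bar w$, then $\Delta\equiv h$. In that case $v_0=\hat V_0$, $v_1=\hat V_0(\cdot+h)$ and $\hat V_0(h)=\ell_1\ge\bar w$. Conversely, (4.2) gives $v_0\ge\hat V_0$, so $\ell_1\ge\hat V_0(h)$. This proves (i), and shows that $\ell_1<\bar w$ in case (ii).

*Step 2.* In case (ii), let $\alpha=\sup\{w:\Delta(w)=h\}\ge\ell_1$. If $\alpha\ge\bar w$, then $z_1=z_0=\chi_0=1$ just below $\bar w$, contrary to (4.2). Hence $\alpha<\beta$ and $\ell_1=\Phi_\vartheta(h)$. Lemma 4.2 gives $z_1=\chi_1$ on $(\alpha,\infty)$. Therefore
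$$\Delta'=1/\zeta_\vartheta-1/\chi_1\ge0\qquad\text{on }(\alpha,\beta).$$

*Step 3.* By the definition of $\alpha$, the set $\Lambda_\vartheta$ meets every right neighborhood of $\alpha$. It also meets every left neighborhood of $\beta$. For $\beta<\bar w$ this follows from the definition of $\beta$, and for $\beta=\bar w$ it holds because $\zeta_0=1<\chi_1$ just below $\bar w$. By Lemma 5.1, $(\alpha,\beta)\subset\Lambda_\vartheta$.

Since $\Delta$ is maximal at $\beta$, we have $\beta\notin\Lambda_\vartheta$. Since it is minimal at $\alpha$, we have $\alpha\notin\Lambda_\vartheta$ unless $\alpha=\ell_1$. Consequently
$$\Lambda_\vartheta\cap(\Phi_\vartheta(h),\infty)=(\alpha,\beta),\qquad A(\vartheta)=\Delta(\beta)-h .$$

*Step 4.* If $\beta=\bar w$, then $\vartheta=0$ and $A(0)\le g-h$. If $\beta<\bar w$, then $A(\vartheta)=g-h$. In that case $\vartheta>0$, because $\sup\Lambda_0=\bar w$, and so $A(0)>g-h$. In both cases $\vartheta=\theta$ and $(\alpha,\beta)=(w^-,w^+)$. The formulas now follow from $\Delta=h$ below $\alpha$, from $z_1=\chi_1$ above $\alpha$, and, when $\theta>0$, from $\Delta=g$ above $\beta$. $\square$

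COROLLARY 5.1. *If $\mu_0/\sigma_0^2\le\mu_1/\sigma_1^2$, then $d=0$ throughout case* (ii). *If $\mu_0/\sigma_0^2>\mu_1/\sigma_1^2$, then $d>0$ for all sufficiently small $g$ and all $h\in[0,g)$.*

PROOF. On $(0,d)$ we have $v_1<\bar w$, hence $v_1'>1$. So the first claim follows from Proposition 4.2.

For the second, case (ii) applies when $g$ is small. Suppose that $d=0$ along a sequence of costs with $g\to0$. The corresponding parameters are at most $\chi_1(0)$, so we may assume that they converge to some $\theta_*$. Since $w^-=\Phi_\theta(h)\to0$, we get $\zeta_{\theta_*}(0)\le\chi_1(0)$. Here $\mu_0>0$, so both curves solve their equations (4.1) near $0$. As $G_0(0)<G_1(0)$, it follows that $\zeta_{\theta_*}<\chi_1$ on an interval $(0,\varepsilon)$. The areas $A(\theta)$ therefore stay away from zero along the sequence. This contradicts $A(\theta)\le g$. $\square$

Table 1 lists the optimal policies.

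TABLE 1

| Parameters | Technology 0 | Technology 1 |
|---|---|---|
| $\hat V_0(h)\ge\mu_1/\rho$ | barrier at $\hat x_0$; never invest | disinvest at once |
| $\hat V_0(h)<\mu_1/\rho$ and $A(0)\le g-h$ | barrier at $\hat x_0$; never invest | disinvest on $[0,d]$; barrier at $b$ |
| $A(1)\le g-h<A(0)$ | dividends on $[\hat x_0,\hat V_0^{-1}(s_\theta)]$; invest on $[e,\infty)$ | disinvest on $[0,d]$; barrier at $b$ |
| $g-h<A(1)$ | no dividends; invest on $[e,\infty)$ | disinvest on $[0,d]$; barrier at $b$ |

REMARK 5.1. If $\sigma_0=\sigma_1$ and $\hat V_0(h)<\mu_1/\rho$, then
$$A(0)=\frac{\mu_1-\mu_0}{\rho}+\hat x_0+\xi_1(\hat V_0(h))-h .$$
The inequality $A(0)>g-h$ is then condition (5.3) of [11]. The last two rows of the table correspond to the case in which [11] uses an iteration.

5.3. *The case of a ladder satisfying* (H) *and* (H′). Extend the curves $\chi_N$ and $\zeta_{i,\theta}$ by the value $1$ to negative levels. Given $L\ge0$, put $L_N=L$ and $\bar z_N=\chi_N$. For $i=N-1,\dots,0$, define $\theta_i$, $\bar z_i$ and $L_i$ by
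$$
\begin{aligned}
A_i(\theta)&=\int_{L_{i+1}}^\infty\Big(\frac1{\zeta_{i,\theta}}-\frac1{\bar z_{i+1}}\Big)^+dw,
&\theta_i&=\min\{\theta\ge0:A_i(\theta)\le g_{i+1}-h_{i+1}\},\\
\bar z_i&=\min(\zeta_{i,\theta_i},\bar z_{i+1}),
&h_{i+1}&=\int_{L_i}^{L_{i+1}}\frac{dw}{\bar z_i(w)} .
\end{aligned} \tag{5.3}
$$
The minimum exists because $A_i$ is continuous, nonincreasing and eventually zero.

THEOREM 5.3. *Assume* (H) *and* (H′). *The map $L\mapsto L_0$ is strictly increasing and has a unique zero. For that value of $L$, and for every $i$, we have $v_i(0)=L_i$ and*
$$v_i^{-1}(w)=\int_{L_i}^w\frac{ds}{\bar z_i(s)},\qquad w\ge L_i .$$

PROOF. *Step 1. Monotonicity.* Let $L<\tilde L$, and mark with a tilde the objects built from $\tilde L$. Suppose that $L_{i+1}<\tilde L_{i+1}$ and $\tilde{\bar z}_{i+1}\le\bar z_{i+1}$. Then $\tilde A_i\le A_i$, so $\tilde\theta_i\le\theta_i$ and $\tilde{\bar z}_i\le\bar z_i$. The last equation in (5.3) forces $L_i<\tilde L_i$. By induction, $L_0<\tilde L_0$.

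*Step 2. Identification.* Take $L=\ell_N$. We show by downward induction that $L_i=\ell_i$ and that $\bar z_i=z_i$ on $(\ell_i,\infty)$. Since $\ell_0=0$, this proves the theorem. For $i=N$ the claim follows from Proposition 4.2 and Lemma 4.2, or from Proposition 3.1(iii) if $\ell_N\ge\bar w$.

Assume the claim for $i+1$, and put $c=g_{i+1}-h_{i+1}$. The function $\bar z_{i+1}$ is a minimum of piecewise smooth $k$-curves with $k>i$. By (4.5), it is an $i$-subcurve on $[0,\bar w]$. Let
$$\beta=\bar w\wedge\inf\{w:\Delta_{i+1}(w)=g_{i+1}\}.$$
By Proposition 4.2, $z_i$ is an $i$-curve on $(\ell_i,\beta)$ whenever this interval is nonempty.

*Case 1: $\beta=\bar w$.* Then $z_i=\chi_i$ on $(\ell_i,\infty)$, and $\chi_i=\min(\zeta_{i,0},\bar z_{i+1})$ by (4.2). Hence $A_i(0)=\int_{\ell_{i+1}}^\infty\Delta_{i+1}'\,dw\le c$. So $\theta_i=0$ and $\bar z_i=z_i$ on $(\ell_i,\infty)$.

*Case 2: $\beta<\bar w$.* Then $\beta>\ell_{i+1}$, and $z_i=z_{i+1}$ on $[\beta,\infty)$ by Proposition 4.1. Let $\theta$ be given by Lemma 4.2, so that $\zeta_{i,\theta}(\beta)=\bar z_{i+1}(\beta)$. Lemma 4.1 gives $\zeta_{i,\theta}\le\bar z_{i+1}$ on $[0,\beta]$ and $\zeta_{i,\theta}\ge\bar z_{i+1}$ on $[\beta,\bar w]$. Beyond $\bar w$ we have $\bar z_{i+1}=1$. Thus
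$$z_i=\min(\zeta_{i,\theta},\bar z_{i+1})\ \text{ on }(\ell_i,\infty),\qquad A_i(\theta)=c .$$
It follows that $\theta_i\le\theta$ and $A_i(\theta_i)=c$. The two integrands are ordered and continuous, so $\bar z_i=z_i$ on $(\ell_{i+1},\infty)$. Since $c>0$, there is $w>\ell_{i+1}$ with $\zeta_{i,\theta}(w)<\bar z_{i+1}(w)$. The curves $\zeta_{i,\theta_i}$ and $\zeta_{i,\theta}$ agree at this $w$, hence on $[0,w]$. Again $\bar z_i=z_i$ on $(\ell_i,\infty)$.

In both cases, the identity $Y_i(\ell_{i+1})-Y_i(\ell_i)=h_{i+1}$ gives $L_i=\ell_i$. $\square$

5.4. *Computational remarks.* No quadrature is needed, since $1/\zeta_{i,\theta}$ and $1/\chi_i$ have the primitives $\Phi_{i,\theta}^{-1}$ and $\xi_i$. Equation (5.2) can be solved by bisection on $[0,\chi_1(0)]$. The zero in Theorem 5.3 lies in $[0,\bar w+\bar h_N]$, and each evaluation of $L_0$ requires at most $N$ monotone scalar equations. The thresholds are then read from (3.3). When $N\ge2$ and (H) holds without (H′), Theorem 5.1 gives the form of the solution, but we do not reduce its parameters to a single equation.

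## APPENDIX A: PROOFS OF LEMMA 3.1 AND PROPOSITION 3.1

We use Perron's method. Call $0$, $u_{i-1}(\cdot+h_i)$ and $u_{i+1}(\cdot-g_{i+1})$, where defined, the *obstacles* of $u_i$. If $u_i$ alone is lowered and stays above its obstacles, then (3.1) and nonnegativity are preserved.

*Step 1. Proof of Lemma 3.1.* Concavity, the monotonicity of $\varphi_i(x)-x$, and (3.1) all pass to the infimum. Concavity gives continuity on $(0,\infty)$. At $0$, the function $u_i$ is upper semicontinuous and nondecreasing, hence continuous. So $u\in\mathcal U$.

Suppose that $u_i(0)$ exceeds all its obstacles at $0$. Then they are at most $u_i(0)-\varepsilon$ on some interval $[0,\delta]$. Let
$$f(x)=(u_i(0)-\varepsilon)e^{m_i^+x}+C\big(e^{m_i^+x}-e^{m_i^-x}\big).$$
For large $C$ we have $f'\ge1$ on $[0,\infty)$, and $f\ge u_i$ on $[\delta,\infty)$ because $u_i$ grows linearly. Replacing $u_i$ by $\min(u_i,f)$ gives a smaller element of $\mathcal U$, which is impossible. This proves the boundary values.

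*Step 2. Differentiability on $\mathcal O_i$.* By concavity, the one-sided derivatives exist on $(0,\infty)$ and satisfy $u_i'(x^-)\ge u_i'(x^+)\ge1$. Suppose that the first inequality is strict at some $x\in\mathcal O_i$. Let $f$ be $i$-harmonic, with $f(x)=u_i(x)$ and $u_i'(x^+)<f'(x)<u_i'(x^-)$.

Choose $\delta$ small, and then $\varepsilon$ small. On $[x-\delta,x+\delta]$, the function $(1-\varepsilon)f$ has slope greater than $1$, lies above the obstacles, and exceeds $u_i$ at both endpoints. Replacing $u_i$ by $\min(u_i,(1-\varepsilon)f)$ on this interval contradicts minimality.

*Step 3. Proof of* (ii) *and of the $C^1$ property.* This step follows the smooth-fit argument of [11, 12, 13]. For $x\in\mathcal O_i$, take $k=i$. If $x\in\mathcal S_i^+$, then $x-g_{i+1}\notin\mathcal S_{i+1}^-$, for otherwise $u_i(x)=u_i(x-g_{i+1}+h_{i+1})$. In particular $x-g_{i+1}>0$. Likewise, if $i\ge1$ and $x\in\mathcal S_i^-$, then $x+h_i\notin\mathcal S_{i-1}^+$.

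Starting from $x>0$ and switching repeatedly in one direction, we therefore reach some $y\in\mathcal O_k$. The inequality in (ii) follows from (3.1). By Step 2, $u_i$ is touched from below at $x$ by a differentiable function, so $u_i'(x^-)\le u_i'(x^+)$. Hence $u_i$ is differentiable, and a differentiable concave function is $C^1$.

*Step 4. Proof of* (i). On a small interval around $x\in\mathcal C_i$, replace $u_i$ by the $i$-harmonic function with the same endpoint values. In the concave coordinates this replaces an arc by its chord. The new function is thus superharmonic and at most $u_i$. Since $u_i$ is $C^1$, for a small enough interval the new function has slope greater than $1$ there and lies above the obstacles. By minimality it equals $u_i$.

*Step 5. Proof of* (iii). If $u_i'(x)=1$ and $\rho u_i(x)<\mu_i$, superharmonicity makes $u_i'$ strictly decreasing near $x$. This contradicts $u_i'\ge1$.

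Next let $\tilde Y_i(w)=Y_i(w\wedge\bar w)+(w-\bar w)^+$, and let $\tilde u_i\le u_i$ be its inverse. The differences $\tilde Y_{i-1}-\tilde Y_i$ satisfy (3.2), so $\tilde u$ satisfies (3.1). Above the level $\bar w$, the function $\tilde u_i$ has slope $1$ and $\rho\tilde u_i\ge\mu_i$. At that level it has at most a concave kink. Hence $\tilde u\in\mathcal U$, and $\tilde u=u$ on $[0,\infty)$. So $Y_i(w)-w=Y_i(\bar w)-\bar w$ for large $w$. As $Y_i(w)-w$ is nonincreasing, it is constant on $[\bar w,\infty)$.

*Step 6. Proof of* (iv). Let $y\in\mathcal D_i\cap(p,q)$, with $u_i'>1$ just to the left of $y$. Then $u_i''(y^-)\le0$, so harmonicity gives $\rho u_i(y)\le\mu_i$. By (iii), $u_i(y)=\mu_i/\rho$ and $\mathcal D_i$ has no point smaller than $y$. Both claims follow. $\square$

## APPENDIX B: PROOF OF THEOREM 3.1

*Step 1. The upper bound.* The class $\mathcal U$ is convex and invariant under the shifts $\varphi\mapsto\varphi(\cdot+y)$, $y\ge0$. By one-sided mollification, $u$ is a pointwise limit of families $\varphi\in\mathcal U$ that are smooth on $[0,\infty)$. It suffices to prove $v\le\varphi$ for such a family.

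Fix a strategy. Suppose that at a time $t\le T$ the state jumps from $(y,j)$ to $(y',k)$, with $y'\ge0$. Round trips have positive cost, so $\Delta K_t$ is at least the net cost $c_{jk}$ of the monotone path from $j$ to $k$. By (3.1) and $\varphi_k'\ge1$,
$$\varphi_j(y)\ge\varphi_k(y-c_{jk})\ge\varphi_k(y')+\Delta Z_t .$$
Consequently the process
$$M_t=e^{-\rho t}\varphi_{I_t}(X_t)\mathbf 1_{\{X_t\ge0\}}+\int_{[0,t]}e^{-\rho s}\mathbf 1_{\{X_s\ge0\}}dZ_s,$$
stopped at $T$, has no upward jumps. By Itô's formula, together with $\mathcal L_j\varphi_j\le\rho\varphi_j$ and $\varphi_j'\ge1$, it is a nonnegative local supermartingale with $M_0\le\varphi_i(x)$. Fatou's lemma gives $v_i(x)\le\varphi_i(x)$.

*Step 2. The strategy.* In the state $(x,i)$, invest if $x\in\mathcal S_i^+$. Otherwise disinvest if $i\ge1$ and $x\in\mathcal S_i^-$. In the state $(0,0)$ take no further action, so that bankruptcy is immediate.

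If $x$ lies in a component $(p,q)$ of $\mathcal O_i$, let $J=\mathcal D_i\cap(p,q)$, and let $b=\inf J$ when $J\ne\varnothing$. Then proceed as follows.

- If $x\in J$ and $x>b$, pay $x-b$.
- If $J\ne\varnothing$ and $x\le b$, reflect the reserve at $b$ by paying dividends, until it hits $p$.
- Otherwise, wait until the reserve leaves its component of $\mathcal C_i$.

After each phase, apply the rule again. By Proposition 3.1(iv), at most three phases separate two consecutive switches.

The net cost of $n$ switches tends to infinity with $n$, because $h_m<g_m$ for every $m$. On the other hand, the reserve stays nonnegative, and $\int_0^t(\mu_{I_s}ds+\sigma_{I_s}dW_s)$ is almost surely bounded on bounded time intervals. So the switching times cannot accumulate, and the strategy is admissible.

*Step 3. The lower bound.* Define $M$ with $u$ in place of $\varphi$. Switches and lump payments leave $M$ unchanged. During each of the other phases, $u_i$ agrees with an $i$-harmonic function on the closed interval visited, and $u_i'=1$ at the reflecting point. Thus $M$ is a local martingale.

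By Proposition 3.1(iii), the reserve diffuses only at levels at most $\bar w$. Hence $u_{I_t}(X_t)\le\max(u_i(x),\bar w)$, and this process vanishes at $T$. Localization, followed by dominated and monotone convergence, shows that the strategy yields $u_i(x)$. $\square$

## APPENDIX C: PROOF OF PROPOSITION 4.3

We build the example by adding rungs that are only just worth buying. Hats refer to the shorter ladder.

LEMMA C.1. *Let $0\le n<p\le N$, and fix the costs of the ladder $\{0,\dots,n\}$. Put $w_p=\mu_p/\rho$, and let $\max(\hat\ell_n,\mu_{p-1}/\rho)<a<w_p$ and $\varepsilon>0$. There are costs for the rungs $n+1,\dots,p$ such that the ladder $\{0,\dots,p\}$ has the following properties.*

(i) *For $m\le n$, we have $\hat Y_m-\varepsilon\le Y_m\le\hat Y_m$, and $Y_m=\hat Y_m$ on $[0,a]$. For $m>n$, we have $\ell_m=a$.*

(ii) *$Y_n(w_p)<\hat Y_n(w_p)$.*

(iii) *If $p=n+1$, then $\Delta_p(w_p)>h_p$, and $\Delta_p(w_0)=g_p$ for some $w_0\le w_p$.*

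PROOF. Set $h_{n+1}=\hat Y_n(a)$, and $h_m=0$ for $m>n+1$. For $m>n$ put $\hat Y_m=\hat Y_n-h_{n+1}$, which equals $w-a$ on $[a,\infty)$. Define
$$P(w)=\int_a^{w\vee a}\Big(1-\frac1{\chi_p(s)}\Big)ds,\qquad \eta(w)=\kappa\big((w\wedge w_p-a)^+\big)^2 .$$
The function $P$ is concave and strictly increasing on $[a,w_p]$, and constant afterward. For small $\kappa>0$ we therefore have $4\eta\le P$ and $\eta\le\varepsilon$. For $0<\delta\le1/p$, let
$$\eta_m=\eta\quad(m\le n),\qquad \eta_m=(1+(m-n)\delta)\eta\quad(n<m<p),\qquad \eta_p=P .$$
Put $\tilde Y_m=\hat Y_m-\eta_m$. For $m>n$ set $g_m=h_m+\max(\eta_m-\eta_{m-1})$, which exceeds $h_m$. Then the differences $\tilde Y_{m-1}-\tilde Y_m$ satisfy (3.2).

We claim that the inverses $\varphi_m$ of the $\tilde Y_m$ form an element of $\mathcal U$ when $\kappa$ is small, uniformly in $\delta$. First, $\varphi_p=\psi_p(\cdot+\xi_p(a))$ on $[0,\infty)$. For $m<p$, the marginal curve of $\varphi_m$ on $(a,w_p)$ is $1/(1-\eta_m')=1+O(\kappa)$, and its derivative is $O(\kappa)$. Since $G_m(\rho a)>0$, it is an $m$-subcurve for small $\kappa$. For $m\le n$, the junction with $\hat v_m$ at the level $a$ is $C^1$. At the level $w_p$ the kink is concave, and the slope is $1$ above it. This proves the claim.

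Fix such a $\kappa$. Since $\max(P-\eta)<P(w_p)$, we can choose $\delta$ so small that
$$\sum_{m=n+1}^p(g_m-h_m)\le p\,\delta\,\eta(w_p)+\max(P-\eta)<P(w_p). \tag{C.1}$$

For $m\le n$ we have $\hat v_m\le v_m\le\varphi_m$. Together with Lemma 3.1, this gives (i). By (4.2), $Y_p(w_p)\le\tilde Y_p(w_p)$. Hence, by (3.2) and (C.1),
$$Y_n(w_p)\le\hat Y_n(w_p)-h_{n+1}-P(w_p)+\sum_{m=n+1}^p g_m<\hat Y_n(w_p),$$
which is (ii).

If $p=n+1$, the same bounds give $\Delta_p(w_p)\ge h_p+(P-\eta)(w_p)>h_p$. Finally, if $\mathcal S_n^+$ were empty, the optimal strategy started in technology $n$ would never leave the shorter ladder, contrary to (ii). As $\Delta_p$ is constant on $[w_p,\infty)$, statement (iii) follows. $\square$

PROOF OF PROPOSITION 4.3. The hypothesis forces $1\le i\le N-1$, and it says that $G_{i-1}(\mu_N)<G_i(\mu_N)$.

*Step 1. The costs.* Take $h_m=0$ and $g_m=1$ for $m<i$, and apply Lemma C.1 with $(n,p)=(i-1,i)$. This gives a ladder $\{0,\dots,i\}$ in which $\hat\ell_i<\mu_i/\rho$, and $\hat\Delta_i(w_0)=g_i$ for some $w_0\le\mu_i/\rho$. On $[\mu_i/\rho,\infty)$, the function $\hat\Delta_i$ is a constant larger than $h_i$.

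Choose $a\in(\mu_{N-1}/\rho,\bar w)$ such that $G_{i-1}<G_i$ on $[\rho a,\mu_N]$. Apply the lemma again with $(n,p)=(i,N)$ and $\varepsilon$ small. In the full ladder,
$$\Delta_i(w_0)=g_i,\qquad \Delta_i>h_i\ \text{ on }[a,\infty),\qquad z_i(a)=1,\qquad \ell_{i+1}=a .$$
By Lemma C.1(ii), the level $w_*=\inf\{w\ge a:z_i(w)>1\}$ is smaller than $\bar w$.

*Step 2. We show that $\Delta_{i+1}(w_*)<g_{i+1}$.* Suppose the contrary. Then $w_*>a$, and $\Delta_{i+1}$ is maximal at $w_*$, so $z_{i+1}(w_*)=z_i(w_*)=1$. Since $\Delta_{i+1}(a)=h_{i+1}$, the function $z_{i+1}$ exceeds $1$ somewhere in $(a,w_*)$. Hence there is $w\in(a,w_*]$ with $z_{i+1}(w)=1$ and $z_{i+1}>1$ just to the left of $w$.

Let $w'<w$ be close to $w$. By Proposition 3.1(ii), $v_{i+1}$ is touched from below at the level $w'$ by a translate of some $v_k$, with $Y_k(w')\in\mathcal C_k$ and $z_k(w')=z_{i+1}(w')$. This slope is close to $1$, whereas $z_N\ge\chi_N$ stays away from $1$ near $w$. So $k<N$. Moreover, $r_k(w')$ is close to $\rho w>\mu_{N-1}$, so $v_k''(Y_k(w'))>0$.

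Thus, at every point just to the left of $Y_{i+1}(w)$, the function $v_{i+1}$ is touched from below by a locally strictly convex function. Its difference with an affine function has no local maximum there, so $v_{i+1}$ is convex there. This is impossible, since its slope exceeds $1$ there and equals $1$ at $Y_{i+1}(w)$.

*Step 3. Conclusion.* Steps 1 and 2 give $Y_i(w_*)\in\mathcal O_i$. So there are levels $w>w_*$, arbitrarily close to $w_*$, with $Y_i(w)\in\mathcal C_i$. At such a level $r_i(w)$ is close to $\rho w_*$, and therefore $G_{i-1}(r_i(w))<G_i(r_i(w))$. By Lemma 4.3, $\Delta_i$ cannot be maximal at $w$. Hence $\Delta_i(w)<g_i=\Delta_i(w_0)$, with $w>w_0$. The points $x=Y_{i-1}(w_0)$ and $x'=Y_{i-1}(w)$ have the required properties. $\square$
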